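# Attractive Riesz potentials on hard spheres without a mesoscopic cut-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubin and Ponsiglione derived fractional perimeters from hard spheres with attraction $|x|^{-d-\sigma}$, $0\le\sigma<1$, after deleting all interactions below a mesoscopic length. We remove this cut-off and obtain the Γ-limit for every $d$ and every $\sigma\in[0,1)$. For small $\sigma>0$ we deduce, in every dimension, that unconfined minimizers converge to a uniform ball. In the plane we also prove that, for small $\sigma>0$, the bulk ground state is the triangular lattice. The main tool is a Fourier lower bound for the excess energy that requires no knowledge of the bulk ground state.

## 1. Introduction

A *packing* is a set $X\subset\mathbb R^d$ whose points have mutual distances at least $1$. Let $\rho_*$ be the maximal number density of a packing, and put
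$$\mu_X=\sum_{x\in X}\delta_x,\qquad \mu^\varepsilon_X=\varepsilon^d\sum_{x\in X}\delta_{\varepsilon x}.$$
For $0\le\sigma<1$ and $\lambda\ge1$, the energy of a finite packing is $-A(X)$, where
$$A(X)=\sum_{x,y\in X}K(x-y),\qquad K(z)=\zeta(|z|/\lambda)\,|z|^{-d-\sigma},\quad K(0)=0 .$$
The cut-off $\zeta$ is either *sharp*, $\zeta=1_{[1,\infty)}$, or *smooth*, meaning a fixed smooth nondecreasing function equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. **For $\lambda=1$ both choices give the pure Riesz interaction, with no cut-off.**

Γ-limits are taken as $\varepsilon\to0$, with respect to tight convergence of $\mu_X^\varepsilon$. For $\sigma>0$ let
$$\mathcal G(\rho)=\frac12\iint\frac{|\rho(x)-\rho(y)|^2}{|x-y|^{d+\sigma}}\,dx\,dy,\qquad P_\sigma(E)=\mathcal G(1_E),\qquad \gamma_\sigma=\int_{|z|\ge1}\frac{dz}{|z|^{d+\sigma}}.$$
For $\sigma=0$ let $\gamma_0=0$ and
$$P_0(E)=\iint_{E\times E^c}\frac{1_{|x-y|<1}}{|x-y|^{d}}-\iint_{E\times E}\frac{1_{|x-y|\ge1}}{|x-y|^{d}} .$$

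### Previous results

Take the sharp cut-off, set $r=\varepsilon\lambda$, and define
$$\hat F_\varepsilon(X)=\rho_*\,\varepsilon^d\#X\int_{r\le|z|<1}\frac{dz}{|z|^{d+\sigma}}-\varepsilon^{d-\sigma}A(X).$$
In our normalization, the main theorem of Kubin and Ponsiglione [KP] says that $\hat F_\varepsilon$ Γ-converges to
$$\hat F(\mu)=\rho_*^2\big(P_\sigma(E)-\gamma_\sigma|E|\big)\ \text{ if }\mu=\rho_*1_E\,dx,\qquad \hat F(\mu)=+\infty\ \text{ otherwise},$$
provided that $r\to0$ and
$$\varepsilon/r^{1+2\sigma}\to0\quad(\sigma>0),\qquad\qquad \varepsilon|\log r|^2/r\to0\quad(\sigma=0).$$
These hypotheses force $\lambda\to\infty$. They allow a direct comparison with the continuum theorem of De Luca, Novaga and Ponsiglione [DNP]. The continuum theory was later extended to $\sigma\ge1$ [DKP], but I know of no improvement of the discrete theorem.

Planar crystallization is known for sticky discs [HR] and for narrow wells with rapidly decaying tails [T]. The macroscopic shape theorem of [AFS] relies on crystallization. These results do not cover the present potentials.

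### New results

For $0<\sigma<1$ define
$$e_\infty=\sup_{0<\#X<\infty}\frac{A(X)}{\#X},\qquad H(X)=e_\infty\#X-A(X)\ge0,\qquad F_\varepsilon=\varepsilon^{d-\sigma}H .$$
A stationary random packing with law $P$ is a *ground state* if
$$h(P):=\lim_{L\to\infty}L^{-d}\,\mathbb E\,H(X\cap[0,L)^d)=0 .$$
Let $D\subset[0,\rho_*]$ be the set of intensities of ergodic ground states. The empty packing shows that $0\in D$.

**Theorem 1.** *Let $d\ge1$ and $0<\sigma<1$, and fix $\lambda\ge1$, for instance $\lambda=1$. Then $D$ is compact, and $F_\varepsilon$ Γ-converges to the functional equal to $\mathcal G(\rho)$ if $\mu=\rho\,dx$ with $\rho\in D$ a.e., and to $+\infty$ otherwise.*

**Theorem 2.** *There are $\sigma_0(d)>0$ and $\lambda_0(d,\sigma)$ with the following property. Assume either (i) $\lambda=1$ and $0<\sigma\le\sigma_0$, or (ii) $0<\sigma<1$ and $\lambda\ge\lambda_0$. Then $a=\min(D\setminus\{0\})$ exists, and $a\to\rho_*$ as $\sigma\to0$ in case (i) and as $\lambda\to\infty$ in case (ii). Moreover,*
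$$\inf_{\#X=N}\big(-A(X)\big)=-e_\infty N+\big(m+o(1)\big)N^{1-\sigma/d},$$
*where $m=\min\{\mathcal G(\rho):\rho\in D\text{ a.e.},\ \int\rho=1\}>0$.*

*Let $X_N$ attain the infimum up to $o(N^{1-\sigma/d})$, and let $\varepsilon=N^{-1/d}$. Up to translations and subsequences, $\mu^\varepsilon_{X_N}$ converges tightly to a minimizer $\rho$. It is radially nonincreasing, and $\{\rho>0\}$ is a ball $B$. In case (i), $\rho=a1_B$.*

**Theorem 3.** *Let $d=2$, $0<\sigma<1$, and let $\zeta$ be smooth. There is $C_0=C_0(\zeta)$ such that, if $\lambda\ge C_0\sigma$, then $e_\infty=\sum_{p\in\Lambda}K(p)$, where $\Lambda$ is the triangular lattice of spacing $1$. Every ground state is then almost surely empty or congruent to $\Lambda$, so $D=\{0,\rho_*\}$. In particular, for small $\sigma$ the Γ-limit without cut-off is exactly $\rho_*^2P_\sigma$.*

**Theorem 4.** *Let $d\ge1$, let $\zeta$ be sharp, and suppose $r=\varepsilon\lambda\to0$.*

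*(a) Let $0<\sigma<1$, and let $\lambda\to\infty$ arbitrarily slowly. Then $F_\varepsilon$ Γ-converges to $\rho_*^2P_\sigma(E)$ on measures $\rho_*1_E\,dx$, and to $+\infty$ elsewhere. Also, $\hat F_\varepsilon$ Γ-converges to $\hat F$ whenever $\varepsilon/r^{1+\sigma}\to0$. For $d=1$ and integer $\lambda$, this last condition is necessary.*

*(b) Let $\sigma=0$. For fixed $\lambda\ge1$, including $\lambda=1$, $\hat F_\varepsilon$ Γ-converges to $\hat F(\mu)-\beta_\lambda\,\mu(\mathbb R^d)$ for a constant $\beta_\lambda=O(1/\lambda)$. If $\lambda\to\infty$ arbitrarily slowly, the Γ-limit is $\hat F$.*

The compactness assertion of [KP] follows in every case. Measures $\mu_X^\varepsilon$ supported in a fixed bounded set are tightly precompact, and bounded energy puts their limits in the domain of the Γ-limit.

One question is left open. For $d\ge2$, $\lambda=1$ and $\sigma_0<\sigma<1$, Theorem 1 holds, but I neither determine $D$ nor exclude $D=\{0\}$.

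The proofs use several classical ideas: sliding localization [CLY], reflection of cells as in chessboard estimates [FILS], a Berezin–Lieb type use of Jensen's inequality, averaging over translations as in [SS], concentration-compactness [L], and charging long-range errors to local defects as in [T].

## 2. Preliminaries

In Sections 2 and 3, $C$ depends only on $d$ and $\zeta$. Until Section 6.2 we assume $\sigma>0$.

The packings form a compact metrizable space under vague convergence of $\mu_X$. The intensity $\theta(P)$ is continuous on stationary laws, and its maximum is $\rho_*$.

For a packing, or any multiset with boundedly many points per unit ball,
$$\sum_{y:\,|y-x|\ge s}(\lambda+|x-y|)^{-d-\alpha}\le C\alpha^{-1}(\lambda+s)^{-\alpha}\qquad(0<\alpha\le2).\tag{1}$$
Let $I(X,Y)=\sum_{x\in X,y\in Y}K(x-y)$. If a finite packing is the disjoint union of $X$ and $Y$, then
$$H(X\cup Y)=H(X)+H(Y)-2I(X,Y).\tag{2}$$
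For a cube $Q$ of side $L\ge1$, (1) gives
$$I(X\cap Q,X\setminus Q)\le C_\sigma L^{d-\sigma}.\tag{3}$$
Hence, by stationarity, for every bounded compactly supported $g\ge0$ of integral one,
$$h(P)=\mathbb E\sum_{x\in X}g(x)\big(e_\infty-K*\mu_X(x)\big)\ge0.\tag{4}$$
For continuous $g$, the integrand is bounded and lower semicontinuous in $X$, because $K$ is upper semicontinuous. Thus limits of ground states are ground states. Since $h\ge0$, so are almost all ergodic components of a ground state.

**Lemma 5.** *Let $f\ge0$ be bounded and integrable, and put $|f|_*=\int\operatorname{osc}_{B_2(z)}f\,dz$. Every packing satisfies*
$$f*\mu_X\le\rho_*\textstyle\int f+C|f|_* .$$
*If $\theta(P)=\rho_*$, then the mean per particle $\langle f\rangle_P=\rho_*^{-1}\mathbb E\sum_{x\in X\cap[0,1)^d}f*\mu_X(x)$ satisfies*
$$\big|\langle f\rangle_P-\rho_*\textstyle\int f\big|\le C|f|_* .$$

*Proof.* Let $Y$ be a finite packing and $Z$ a stationary packing of intensity $\rho_*$. For large $L$, delete the points of $Z$ in $Y+B_1+L\mathbb Z^d$, insert $Y+L\mathbb Z^d$, and translate uniformly at random. The result is a stationary packing of intensity $\rho_*+L^{-d}(\#Y-\rho_*|Y+B_1|)$. Hence $\#Y\le\rho_*|Y+B_1|$. Applying this to finite subsets of $\{y\in z-X:f(y)>t\}$ and integrating in $t$ gives the first claim.

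The field $\rho_*\int f+C|f|_*-f*\mu_X$ is therefore nonnegative, and under $P$ it has mean $C|f|_*$. Its oscillation on any ball of radius $\frac12$ is at most $C'|f|_*$. Integrating it over the disjoint balls $B_{1/2}(x)$, $x\in X$, gives the second claim. ∎

We record three consequences.

* Every vague limit of measures $\mu_X^\varepsilon$ has a density between $0$ and $\rho_*$.
* If $Z_\varepsilon$ are stationary with intensities tending to $\rho_*$, then $\mu^\varepsilon_{Z_\varepsilon}\to\rho_*dx$ vaguely in probability. Indeed, for a test function $g\ge0$, the variable $\int g\,d\mu^\varepsilon_{Z_\varepsilon}$ is at most $\rho_*\int g+o(1)$, and its mean tends to $\rho_*\int g$.
* By Lemma 5 and (4),
$$\big|e_\infty-\rho_*\textstyle\int K\big|\le C|K|_*\le C\lambda^{-1-\sigma}.\tag{5}$$

**Lemma 6.** *Fix $\lambda$. Let $Q_n$ be cubes with sides tending to infinity, and suppose $H(X_n\cap Q_n)=o(|Q_n|)$. Let $P_n$ be the law of $X_n-z$, with $z$ uniform in $Q_n$. If $P_n\to P$, then $P$ is a ground state of intensity $\lim\#(X_n\cap Q_n)/|Q_n|$.*

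*Proof.* Stationarity and the intensity formula hold because boundary layers have volume $o(|Q_n|)$. By (3), the $P_n$-mean of the integrand in (4) is $H(X_n\cap Q_n)/|Q_n|+o(1)$. Lower semicontinuity gives $h(P)\le0$. ∎

**Lemma 7.** *Let $Q$ be a closed cube and let $\varepsilon\lambda\to0$. Suppose $\varepsilon X_\varepsilon\subset Q$, $\varepsilon Y_\varepsilon$ avoids the interior of $Q$, and the rescaled measures converge vaguely to $\rho$ and $\rho'$. Then*
$$\varepsilon^{d-\sigma}I(X_\varepsilon,Y_\varepsilon)\to\iint\rho(x)\rho'(y)|x-y|^{-d-\sigma}.$$

*Proof.* By (1), pairs at rescaled distance at most $\delta$ contribute $O(\delta^{1-\sigma})$ when $\varepsilon<\delta$. Pairs at rescaled distance at least $1/\delta$ contribute $O(\delta^\sigma)$. In between, the rescaled kernel is eventually $|z|^{-d-\sigma}$, and vague convergence applies. ∎

We also use an elementary *selection principle*. Suppose random variables $Y_n$ are uniformly bounded below and $\limsup\mathbb EY_n\le y$. Given events of probability tending to one, we can choose outcomes in these events with $\limsup Y_n\le y$.

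## 3. A Fourier lower bound for the excess energy

Let $G_t$ be the heat kernel, so $\hat G_t(\xi)=e^{-t|\xi|^2}$. Choose $d\omega(t)=c_{d,\sigma}t^{-1-\sigma/2}dt$ so that $\int_0^\infty G_t(z)\,d\omega(t)=|z|^{-d-\sigma}$. The constant $c_{d,\sigma}=\pi^{d/2}2^{-\sigma}/\Gamma(\frac{d+\sigma}2)$ is bounded above and below uniformly in $\sigma\in(0,1)$. Define
$$w_R(\xi)=\int_0^\infty\big(1-R^2|\xi|^2-e^{-t|\xi|^2}\big)_+\,d\omega(t).$$
As $R\downarrow0$, $w_R(\xi)$ increases to $\int(1-\cos\xi\cdot z)|z|^{-d-\sigma}dz$. Therefore
$$(2\pi)^{-d}\int w_R|\hat\rho|^2\ \uparrow\ \mathcal G(\rho)\qquad(\rho\in L^2).\tag{6}$$

**Proposition 8.** *For every packing with $N$ points and every $R\ge\lambda$,*
$$(2\pi)^{-d}\int w_R\,|\hat\mu_X|^2\le H(X)+\frac{C\lambda^{1-\sigma}}{\sigma R}\,N .$$

*Proof.* Take a uniformly shifted grid of cubes $Q$ of side $R$. Let $\mathcal R_Q$ be the group generated by the reflections in the faces of $Q$. For a radial kernel $f$ put
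$$A[f]=\sum_{x,y\in X}f(x-y),\qquad A^R[f]=\mathbb E\sum_Q\sum_{x,y\in X\cap Q}\ \sum_{\gamma\in\mathcal R_Q}f(x-\gamma y).$$

*Reflected cells are competitors.* Delete from $X\cap Q$ the points within distance $\frac12$ of $\partial Q$. The orbit of the remaining points under $\mathcal R_Q$ is a periodic packing, so its attraction per particle is at most $e_\infty$. By (1), restoring one point changes the cell sum by at most $C\sigma^{-1}\lambda^{-\sigma}$. On average at most $dN/R$ points are deleted. Thus
$$A^R[K]\le e_\infty N+C\sigma^{-1}\lambda^{-\sigma}N/R.\tag{7}$$

*The short-range part.* Write $K=J+W$ with $J=\int_{\lambda^2}^\infty G_t\,d\omega(t)$. Then $|W(z)|\le C\lambda(\lambda+|z|)^{-d-\sigma-1}$.

Let $s_x$ be the distance from $x$ to the boundary of its cube. Its law has density at most $2d/R$. The sums defining $A^R[W]$ and $A[W]$ differ only in interactions of $x$ with points outside that cube. By (1),
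$$|A^R[W]-A[W]|\le C\sum_x\mathbb E\,\lambda(\lambda+s_x)^{-1-\sigma}\le C\sigma^{-1}\lambda^{1-\sigma}N/R.\tag{8}$$

*The long-range part.* The function $\sum_\gamma G_t(x-\gamma y)$ is the Neumann heat kernel of $Q$. Let $v_n$ be the normalized Neumann eigenfunctions of $[0,R]^d$, extended by zero. Their eigenvalues satisfy $k_0=0$ and $k_n\ge\pi^2/R^2$ for $n\ne0$. Averaging over the shift and using Plancherel's theorem,
$$A^R[G_t]=\sum_ne^{-tk_n}R^{-d}\int\Big|\sum_xv_n(x-z)\Big|^2dz=(2\pi)^{-d}\int|\hat\mu_X(\xi)|^2\sum_np_n(\xi)e^{-tk_n}\,d\xi,$$
where $p_n=R^{-d}|\hat v_n|^2$.

The numbers $p_n(\xi)$ are the squared moduli of the coefficients of $R^{-d/2}e^{i\xi\cdot x}$ in the basis $(v_n)$. This function lies in $H^1$, the Neumann form domain. Hence
$$\sum_np_n=1,\qquad\sum_nk_np_n=|\xi|^2 .$$
In particular $p_0\ge1-R^2|\xi|^2$. Together with Jensen's inequality, this gives
$$\sum_np_ne^{-tk_n}\ge\max\big\{e^{-t|\xi|^2},\,1-R^2|\xi|^2\big\}.$$
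The integrand defining $w_R$ vanishes for $t\le R^2$, and $R\ge\lambda$. Integrating in $t$ therefore yields
$$A^R[J]-A[J]\ge(2\pi)^{-d}\int w_R|\hat\mu_X|^2.$$
Combine this with (7) and (8). ∎

Fix a radial Schwartz function $\varphi$ with $1_{B_{1/2}}\le\hat\varphi\le1_{B_1}$. Put $\varphi_T=T^{-d}\varphi(\cdot/T)$, and let $u_T=\varphi_T*\mu_X$ be the density at scale $T$.

**Corollary 9.** *For $2\lambda\le T\le S$,*
$$\|u_T-u_S\|_2^2\le CS^\sigma H(X)+\frac{C}{1-\sigma}\Big(\frac\lambda T\Big)^{1-\sigma}N.\tag{9}$$

*Proof.* On the shell $\frac1{4R}\le|\xi|\le\frac1{2R}$, the range $t\ge16R^2$ gives $w_R\ge R^{-\sigma}/(C\sigma)$. So the integral of $|\hat\mu_X|^2$ over this shell is at most $C\sigma R^\sigma H+C(\lambda/R)^{1-\sigma}N$. The multiplier $\hat\varphi(T\xi)-\hat\varphi(S\xi)$ is bounded by one and supported in $\frac1{2S}\le|\xi|\le\frac1T$. Sum over $R=2^{j-1}T\le S$, $j\ge0$. ∎

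## 4. Proof of Theorem 1

Constants may now depend on $\sigma$ and, in this section, on $\lambda$.

**Step 1: $D$ is closed.** Let $P$ be a ground state. Apply (9) to $X\cap[0,L)^d$, take expectations, divide by $L^d$, and let $L\to\infty$. This gives
$$\mathbb E|u_T(0)-u_S(0)|^2\le CT^{\sigma-1}.$$
By the mean ergodic theorem, $u_S(0)$ converges in $L^2(P)$ to the intensity $\Theta$ of the ergodic component. Thus
$$\mathbb E|u_T(0)-\Theta|^2\le CT^{\sigma-1},\qquad\Theta\in D\ \text{ a.s.}\tag{10}$$

Now let ergodic ground states $P_n$ have intensities $\theta_n\to\theta$, and let $P$ be a limit point. Since $u_T(0)$ is continuous in $X$, we get $\mathbb E_P|u_T(0)-\theta|^2\le CT^{\sigma-1}$ for all $T\ge2\lambda$. Hence $\Theta=\theta$ almost surely under the ground state $P$, and $\theta\in D$.

**Step 2: the lower bound.** Let $\mu^\varepsilon=\mu^\varepsilon_{X_\varepsilon}\to\rho\,dx$ tightly, along a sequence on which $F_\varepsilon(X_\varepsilon)$ is bounded. Proposition 8 with $R=\delta/\varepsilon$ reads
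$$(2\pi)^{-d}\int w_\delta|\widehat{\mu^\varepsilon}|^2\le F_\varepsilon(X_\varepsilon)+\frac{C(d,\zeta)}{\sigma\delta}(\varepsilon\lambda)^{1-\sigma}\mu^\varepsilon(\mathbb R^d).$$
Fatou's lemma and (6) give $\mathcal G(\rho)\le\liminf F_\varepsilon(X_\varepsilon)$.

**Step 3: the constraint.** Put $v_T^\varepsilon(x)=u_T(x/\varepsilon)$. By (9) with $S=\delta/\varepsilon$,
$$\|v_T^\varepsilon-\varphi_\delta*\mu^\varepsilon\|_2^2\le C\delta^\sigma+CT^{\sigma-1}.$$
By Plancherel's theorem and dominated convergence, $\varphi_\delta*\mu^\varepsilon\to\varphi_\delta*\rho$ in $L^2$. Letting $\varepsilon\to0$ and then $\delta\to0$, we get
$$\limsup_{\varepsilon\to0}\|v_T^\varepsilon-\rho\|_2^2\le CT^{\sigma-1}.\tag{11}$$

Fix a cube $U$. By (2) and (3), $H(X_\varepsilon\cap U/\varepsilon)=O(\varepsilon^{\sigma-d})$. Along a subsequence, Lemma 6 provides a ground state $P$ such that, for every $T\ge2\lambda$,
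$$\frac1{|U|}\int_U\operatorname{dist}(v_T^\varepsilon,D)^2\to\mathbb E_P\operatorname{dist}(u_T(0),D)^2\le CT^{\sigma-1}.$$
The last inequality is (10). Combining this with (11) and letting $T\to\infty$ gives $\rho\in D$ a.e. in $U$.

**Step 4: recovery of step functions.** Let $\rho=\sum_j\theta_j1_{Q_j}$, with finitely many disjoint cubes and $\theta_j\in D$. Let $Z_j$ be an ergodic ground state of intensity $\theta_j$. Then $\mu_{Z_j}^\varepsilon\to\theta_jdx$ vaguely in probability. By (4), Lemma 7 and the uniform bound (3),
$$\mathbb EF_\varepsilon(Z_j\cap Q_j/\varepsilon)=\varepsilon^{d-\sigma}\,\mathbb E\,I\big(Z_j\cap Q_j/\varepsilon,\ Z_j\setminus(Q_j/\varepsilon)\big)\to\theta_j^2P_\sigma(Q_j).$$
Select realizations whose measures converge to $\theta_j1_{Q_j}$ and whose energies have upper limit at most $\theta_j^2P_\sigma(Q_j)$.

Delete the points within distance $\frac12$ of $\partial Q_j/\varepsilon$. This changes $F_\varepsilon$ by $O(\varepsilon^{1-\sigma})$. The union $X_\varepsilon$ of the remaining pieces is a packing. By (2) and Lemma 7,
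$$\limsup F_\varepsilon(X_\varepsilon)\le\sum_j\theta_j^2P_\sigma(Q_j)-\sum_{i\ne j}\theta_i\theta_j\iint_{Q_i\times Q_j}|x-y|^{-d-\sigma}=\mathcal G(\rho).$$

**Step 5: approximation by step functions.** Let $\rho\in L^1$ take values in $D$, with $\mathcal G(\rho)<\infty$. In each cube $Q$ of a grid of side $\delta$, choose an independent uniform point $x_Q$, and set $\rho_\delta=\rho(x_Q)$ on $Q$. Then $\mathbb E\|\rho_\delta-\rho\|_1\to0$, and
$$\mathbb E\,\mathcal G(\rho_\delta)=\frac12\iint|\rho(x)-\rho(y)|^2k_\delta(x,y).$$
Here $k_\delta$ equals the mean of $k=|x-y|^{-d-\sigma}$ on each block $Q\times Q'$ with $Q\neq Q'$, and vanishes on diagonal blocks. Since $\sigma<1$, we have $k_\delta\le Ck$. Also $k_\delta\to k$ a.e., so $\mathbb E\mathcal G(\rho_\delta)\to\mathcal G(\rho)$.

Select good realizations and truncate them to finitely many cubes. The truncations converge in energy, since $\mathcal G(v)\le C\delta^{-\sigma}\|v\|_2^2$ for functions constant on the grid cubes. Step 4 and a diagonal argument complete the proof. ∎

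## 5. Proof of Theorem 2

**Lemma 10.** *Let $0<b<\rho_*$. Suppose either that $\lambda=1$ and $\sigma$ is small enough, or that $\sigma$ is fixed and $\lambda$ is large enough. There are $t$ and $C_b$, independent of $\lambda$, such that every packing with $N$ points satisfies*
$$bN\le\|u_S\|_2^2+C_bS^\sigma H(X)\qquad\text{for all }S\ge t\lambda.\tag{12}$$

*Proof.* Choose $b<b'<b''<\rho_*$. Take $T=t\lambda$, with $t\ge2$ so large that the last term of (9) is at most $(\sqrt{b''}-\sqrt{b'})^2N$. It suffices to find $\eta>0$ such that
$$H(X)\le\eta\lambda^{-\sigma}N\quad\Longrightarrow\quad\|u_T\|_2^2\ge b''N.\tag{13}$$
Indeed, if the hypothesis of (13) fails, then (12) holds with $C_b=b/\eta$. If it holds, then (9) gives $\sqrt{b'N}\le\|u_S\|_2+(CS^\sigma H)^{1/2}$, and (12) follows from Young's inequality.

*Small $\sigma$, with $\lambda=1$.* Here $T$ and the constants below are uniform in $\sigma\le\frac12$. Distinguishing $|\xi|\le\frac1{2T}$ from $|\xi|>\frac1{2T}$, we have
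$$\hat J(\xi)=\int_1^\infty e^{-s|\xi|^2}d\omega(s)\le\hat J(0)\hat\varphi(T\xi)^2+CT^2e^{-|\xi|^2}.$$
Therefore $A(X)\le\hat J(0)\|u_T\|_2^2+CT^2N$. By (5), $e_\infty\ge\rho_*\hat J(0)-C$, and $\hat J(0)=2c_{d,\sigma}/\sigma$. Thus $H(X)\le N$ implies $\|u_T\|_2^2\ge(\rho_*-C\sigma T^2)N$. This proves (13) for small $\sigma$.

*Large $\lambda$.* With $\Phi=\varphi*\varphi$, we have $\|u_T\|_2^2=\sum_x\Phi_T*\mu_X(x)$, and each summand is bounded. By Lemma 5 and (5), the deficits
$$\Delta(x)=\lambda^\sigma\Big(\rho_*\int K+C|K|_*-K*\mu_X(x)\Big)$$
are nonnegative, and $\sum_x\Delta(x)\le\lambda^\sigma H(X)+CN/\lambda$.

Consider any sequence of packings and points with $\lambda\to\infty$ and $\Delta(x)\to0$. Every vague limit of $\lambda^{-d}\sum_y\delta_{(y-x)/\lambda}$ has a density $q\le\rho_*$ with
$$\int(\rho_*-q)\,\zeta(|z|)|z|^{-d-\sigma}dz=0.$$
Thus $q=\rho_*$ outside $B_1$, and $\liminf\Phi_{t\lambda}*\mu_X(x)\ge\rho_*-Ct^{-d}$.

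Consequently, for each $t$ there is $\tau>0$ such that $\Phi_{t\lambda}*\mu_X(x)\ge\rho_*-2Ct^{-d}$ whenever $\lambda\ge1/\tau$ and $\Delta(x)\le\tau$. Under the hypothesis of (13), at most $(\eta+C/\lambda)N/\tau$ points have $\Delta(x)>\tau$. Choose $t$ large, then $\eta$ small and $\lambda$ large. ∎

We choose $\sigma_0$ and $\lambda_0$ so that Lemma 10 applies with $b=\rho_*/2$. We will decrease $\sigma_0$ once more at the end.

**The positive densities.** For an ergodic ground state of intensity $\theta$, passing to the stationary limit in (12) gives $b\theta\le\mathbb Eu_S(0)^2\to\theta^2$. Hence $D\setminus\{0\}\subset[b,\rho_*]$.

To see that this set is nonempty, take packings with $H/N\to0$, and scales $S\to\infty$ with $S^\sigma H/N\to0$. By (1) and averaging over shifts, some grid of side $S$ satisfies
$$\sum_QH(X\cap Q)\le H(X)+CNS^{-\sigma}=o(N).$$
Put $n_Q=\#(X\cap Q)\le CS^d$. By (12) and the rapid decay of $\Phi$,
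$$bN/2\le\|u_S\|_2^2\le CS^{-d}\sum_Qn_Q^2 .$$
So at least $cN/S^d$ cubes have $n_Q\ge cS^d$, for some $c>0$. One of them has $H(X\cap Q)=o(S^d)$. Lemma 6 gives a ground state of positive intensity, and hence an ergodic one. Since $b$ in Lemma 10 is arbitrary, the assertions about $a$ follow.

**The upper bound.** Put $\alpha=1-\sigma/d$, $\varepsilon=N^{-1/d}$ and $H_N=\inf_{\#X=N}H(X)$. For now define $m$ as an infimum. It is finite, and it is positive because every admissible $\rho$ satisfies
$$\mathcal G(\rho)\ge a^2P_\sigma(\{\rho>0\})\ge c|\{\rho>0\}|^\alpha\ge c\rho_*^{-\alpha}.$$
By dilation, the infimum at mass $M$ is $mM^\alpha$.

By Step 5 and dilation, there is a $D$-valued step function $\rho$ of mass one with $\mathcal G(\rho)$ arbitrarily close to $m$. Apply Step 4 to slight enlargements of $\rho$ and diagonalize. We obtain packings with uniformly bounded rescaled supports, $N\le\#X\le N+o(N)$, and $\limsup F_\varepsilon\le\mathcal G(\rho)$.

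Remove the surplus points with the largest first coordinate. A hyperplane separates them from the rest. After a translation, Lemma 7 shows that their rescaled interaction with the rest tends to zero. By (2) and $H\ge0$, we conclude that $\limsup N^{-\alpha}H_N\le m$.

**The lower bound and tightness.** Let $m_-=\liminf N^{-\alpha}H_N\le m$. Take $N$-point packings with $F_\varepsilon\to m_-$ along a subsequence.

By (12) with $S=\delta/\varepsilon$ and $\delta$ small, $\|\varphi_\delta*\mu^\varepsilon\|_2^2\ge b/2$. Hence $\|\varphi_\delta*\mu^\varepsilon\|_\infty\ge c$. After translating and passing to a subsequence, $\mu^\varepsilon\to\rho$ vaguely, with $M=\int\rho\in(0,1]$.

Choose $\ell_N\to\infty$ so slowly that $\mu^\varepsilon(B_{2\ell_N})\to M$. Split $X$ into its parts $X'$ and $X''$ inside and outside $B_{\ell/\varepsilon}$. By (1),
$$\varepsilon^{d-\sigma}I(X',X'')\le C\int\big||x|-\ell\big|^{-\sigma}d\mu^\varepsilon(x).$$
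The mean of the right side over $\ell\in[\ell_N,2\ell_N]$ is $O(\ell_N^{-\sigma})$. We may therefore choose $\ell$ in this range so that the interaction tends to zero. Since $\mu^\varepsilon_{X'}\to\rho$ tightly, Theorem 1 and (2) give $\rho\in D$ a.e. and
$$m_-\ge\mathcal G(\rho)+m_-(1-M)^\alpha\ge mM^\alpha+m_-(1-M)^\alpha .$$
If $M<1$, the right side exceeds $mM+m_-(1-M)\ge m_-$, a contradiction. Thus $M=1$, the convergence is tight, and $m_-=m=\mathcal G(\rho)$. The same argument now applies to every asymptotically minimizing sequence.

**The shape.** Symmetric decreasing rearrangement preserves the constraints. It strictly decreases $\mathcal G(\rho)$ unless $\rho$ is a translate of a symmetric nonincreasing function [FS, Theorem A.1]. So a minimizer is of this form, and $\{\rho>0\}=\{\rho\ge a\}$ is a ball $B$, say of radius $s$.

Write $\rho=a1_B+v$ with $v\ge0$. By rearrangement, $\int_{B^c}|x-y|^{-d-\sigma}dy\ge\gamma_\sigma s^{-\sigma}$ for every $x$. Hence
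$$\mathcal G(\rho)\ge a^2P_\sigma(B)+2a\gamma_\sigma s^{-\sigma}\int v+\mathcal G(v).$$
Let $B'$ be a ball of volume $|B|+a^{-1}\int v$. By concavity of $t\mapsto t^\alpha$, the competitor $a1_{B'}$ satisfies
$$\mathcal G(a1_{B'})\le a^2P_\sigma(B)+a\frac{P_\sigma(B)}{|B|}\int v .$$
Finally,
$$\frac{P_\sigma(B)}{|B|}\le\gamma_\sigma s^{-\sigma}\frac1{|B_1|}\int_{B_1}(1-|x|)^{-\sigma}dx\le2\gamma_\sigma s^{-\sigma}$$
for small $\sigma$. In case (i), minimality therefore forces $\mathcal G(v)=0$, that is, $v=0$. ∎

## 6. Proof of Theorem 4

### 6.1. The case $\sigma>0$

Step 2 of Section 4 uses only $\varepsilon\lambda\to0$, so the lower bound by $\mathcal G(\rho)$ persists. For a sequence of bounded energy and any $b<\rho_*$, (12) with $S=\delta/\varepsilon$ gives
$$b\int\rho\le\|\varphi_\delta*\rho\|_2^2+C_b'\delta^\sigma.$$
Let $\delta\to0$ and then $b\to\rho_*$. We obtain $\int\rho(\rho_*-\rho)\le0$, so $\rho=\rho_*1_E$.

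For the upper bound, repeat Steps 4 and 5 with $\{0,\rho_*\}$ in place of $D$. For each $\varepsilon$, use an ergodic ground state of positive intensity for the corresponding $\lambda$. These intensities tend to $\rho_*$ by Theorem 2, so the rescaled measures converge in probability, as noted after Lemma 5.

By (5),
$$\hat F_\varepsilon=F_\varepsilon-\big(\rho_*\gamma_\sigma+O(\varepsilon r^{-1-\sigma})\big)\,\varepsilon^d\#X ,$$
where the error term is exactly $\varepsilon^{-\sigma}(e_\infty-\rho_*\int K)$. This proves the claim about $\hat F_\varepsilon$.

For $d=1$ and integer $\lambda$, we have $\rho_*=1$, and convexity gives
$$e_\infty-\int K\ge2\sum_{n\ge\lambda}n^{-1-\sigma}-2\int_\lambda^\infty s^{-1-\sigma}ds\ge\lambda^{-1-\sigma}.$$
The error term is then at least $\varepsilon r^{-1-\sigma}$. Unless this tends to zero, recovery sequences for $F_\varepsilon$ violate the lower bound by $\hat F$.

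### 6.2. The case $\sigma=0$

Let $f_{s,t}=|z|^{-d}1_{s\le|z|<t}$. For $s\ge1$ we have $|f_{s,t}|_*\le C/s$. If $\theta(P)=\rho_*$, Lemma 5 shows that
$$\beta_T(P)=\langle f_{\lambda,T}\rangle_P-\rho_*\int f_{\lambda,T}$$
has a limit $\beta(P)$ as $T\to\infty$, with $|\beta_T(P)-\beta(P)|\le C/T$ and $|\beta_T(P)|\le C/\lambda$. Define the constant in the theorem by
$$\beta_\lambda:=\sup\{\beta(P):\theta(P)=\rho_*\}.$$

For $r<\delta\le1$, decompose $\hat F_\varepsilon=L_{\lambda,\delta/\varepsilon}+M_\delta(\mu^\varepsilon)$, where
$$L_{s,t}=\varepsilon^d\sum_{x\in X}\Big(\rho_*\int f_{s,t}-f_{s,t}*\mu_X(x)\Big)\ge-\frac Cs\,\mu^\varepsilon(\mathbb R^d)\tag{14}$$
and
$$M_\delta(\mu)=\rho_*\mu(\mathbb R^d)\int f_{\delta,1}-\iint_{|x-y|\ge\delta}\frac{d\mu\,d\mu}{|x-y|^{d}}.$$

*Lower bound.* If $\mu^\varepsilon\to\rho$ tightly, then $M_\delta(\mu^\varepsilon)$ tends to
$$M_\delta(\rho)=\iint_{\delta\le|x-y|<1}\frac{\rho(x)(\rho_*-\rho(y))}{|x-y|^d}-\iint_{|x-y|\ge1}\frac{\rho(x)\rho(y)}{|x-y|^d}.$$
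As $\delta\downarrow0$ this increases to $\hat F(\rho)$. In particular it diverges if $\int\rho(\rho_*-\rho)>0$, by continuity of translations in $L^1$. With (14), this proves the lower bound when $\lambda\to\infty$. For fixed $\lambda$ it shows that bounded energy forces $\rho=\rho_*1_E$, and it settles the case $|E|=0$.

Let now $\lambda$ be fixed and $|E|>0$. Let $P$ be a limit of the laws of $X_\varepsilon-z$, with $z$ uniform in $E/\varepsilon$. It is stationary, by continuity of translations of $1_E$.

For a continuous $g$ as in (4), this averaging gives the particle $x$ the weight $\varepsilon^d\chi(x)/|E|$, where $\chi(x)=\int_{E/\varepsilon}g(x-z)dz\in[0,1]$. The bounded functions $z\mapsto\sum_xg(x-z/\varepsilon)$ converge weakly-$*$ to $\rho_*1_E$, so $\varepsilon^d\sum_x\chi(x)\to\rho_*|E|$. Hence $\theta(P)=\rho_*$. By tightness, $\varepsilon^d\sum_x(1-\chi(x))\to0$.

The upper semicontinuous envelope of $f_{\lambda,T}$ is at most $f_{\lambda,T+1}$. It follows that
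$$\liminf L_{\lambda,T}\ge\rho_*|E|\Big(\rho_*\int f_{\lambda,T}-\langle f_{\lambda,T+1}\rangle_P\Big)\ge-\rho_*|E|\big(\beta_\lambda+C/T\big).$$
Apply (14) to $L_{T,\delta/\varepsilon}$, and let $T\to\infty$ and $\delta\to0$.

*Upper bound.* Let $E$ be a finite union of cubes. Let $Z$ have a law $P$ of intensity $\rho_*$, and put $X=Z\cap E/\varepsilon$. Then $\mu^\varepsilon_X\to\rho_*1_E$ in probability. Pairs that cross $\partial E/\varepsilon$ and have length less than $\delta/\varepsilon$ contribute at most
$$C_E\int_0^\delta\big(1+\log(\delta/s)\big)\,ds=2C_E\delta.$$
So
$$\mathbb EL_{\lambda,\delta/\varepsilon}\le-\rho_*|E|\,\beta_{\delta/\varepsilon}(P)+2C_E\delta.$$
Letting $\varepsilon\to0$ and then $\delta\to0$ gives
$$\limsup\mathbb E\hat F_\varepsilon\le\rho_*^2P_0(E)-\rho_*|E|\beta(P).$$
The last term is absent if $\lambda\to\infty$. By (14) with $\delta=1$, $\hat F_\varepsilon$ is uniformly bounded below on these configurations. Apply the selection principle, optimize over $P$, and diagonalize.

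General sets $E$ are approximated as in Step 5, with the kernel $|z|^{-d}1_{|z|<1}$ and the majorant $C|z|^{-d}1_{|z|<2}$. The remaining term of $P_0$ is continuous in $L^1$. ∎

## 7. Proof of Theorem 3

Here $d=2$ and $\rho_*=2/\sqrt3$. All constants are independent of $\sigma$ and $\lambda$.

**Step 1: local defects.** We use the classical cell argument of Fejes Tóth [FT]. Let $V_x$ be the Voronoi cell of $x$ intersected with the disc $B_{1/\sqrt3}(x)$, and put $\eta_x=|V_x|-\sqrt3/2$. No point lies in three of these open discs. Hence
$$\eta_x=6\kappa(1)-\sum_{y\ne x}\kappa(|x-y|),\qquad\kappa(t)=\big|\{z\in B_{1/\sqrt3}:z_1>t/2\}\big|.$$

Only *neighbours*, meaning points at distance less than $2/\sqrt3$, contribute. Two neighbours subtend an angle greater than $51.3^\circ$, so there are at most seven. If there are seven, all are farther than $1.1$ from $x$. Otherwise two of the consecutive angles would exceed $52.5^\circ$, and the total would exceed $360^\circ$. Since $\kappa(1.1)<\kappa(1)/2$, we conclude that $\eta_x\ge\kappa(1)$ unless there are exactly six neighbours.

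With six neighbours, $\eta_x\ge c\sum_y(|x-y|-1)\ge0$, the sum running over the neighbours. The six angles are then at least $\pi/3-C\eta_x$, and they sum to $2\pi$. So there is a congruent copy $\Lambda_x\ni x$ of $\Lambda$ whose six points adjacent to $x$ lie within $C\eta_x$ of the neighbours. For the other $x$, choose $\Lambda_x\ni x$ arbitrarily.

Let $\nu_0=\sum_x\eta_x\delta_x$, and let $\nu$ be $\nu_0$ plus Lebesgue measure on the complement of $\bigcup_xV_x$.

**Step 2: rigidity.** We claim that there is $C_1$ with the following property. If $x\in X$, $s\ge1$ and
$$\tau:=C_1s^2\nu_0(B_{2s}(x))\le\tfrac1{10},$$
then every point of $X$ or $\Lambda_x$ in $B_s(x)$ is within $\tau$ of the other set.

Put $\eta=\nu_0(B_{2s}(x))$, which is small, and fix $p\in B_s(x)$. Starting from $x$, repeatedly move to the neighbour whose direction is closest to that of $p$. While the distance to $p$ is at least $0.7$, each step reduces it by at least $0.1$. The walk stays in $B_{2s}(x)$ and, after at most $10s$ steps, reaches a point $y$ with $|y-p|<0.7$.

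The lattices of two consecutive points each have an edge within $C\eta$ of the step between them. They therefore differ by a rigid motion that displaces $B_{3s}(x)$ by at most $Cs\eta$. Thus $\operatorname{dist}(y,\Lambda_x)\le Cs^2\eta\le\tau$. If $p\in X$, then $y=p$. If $p\in\Lambda_x$, then $p$ is the lattice point near $y$. The claim follows.

We draw two consequences for a packing with $N<\infty$ points. First, if $f$ is radial and $|f|+|\nabla f|\le M(1+|z|)^{-20}$, then
$$\Big|\sum_{x,y\in X}f(x-y)-N\sum_{p\in\Lambda}f(p)\Big|\le CM\sum_x\eta_x.\tag{15}$$
To see this, split $f$ by a radial dyadic partition of unity. For the piece at scale $s=2^j$, $j\ge0$, the sums around $x$ over $X$ and over $\Lambda_x$ differ by at most $CMs^{-16}\nu_0(B_{Cs}(x))$. This follows from the claim when $\tau\le\frac1{10}$, and from the trivial bound otherwise. Now sum over $x$ and $j$, using $\sum_x\nu_0(B_{Cs}(x))\le Cs^2\sum_x\eta_x$.

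Second, define a vector measure $\mathbf b$ by
$$\langle\mathbf b,\mathbf g\rangle=\sum_{y\in X}\int_{V_y}\int_0^1(v-y)\cdot\mathbf g\big(y+t(v-y)\big)\,dt\,dv .$$
Then
$$|\varphi*\mathbf b(z)|\le C\int(1+|z-v|)^{-10}\,d\nu(v).\tag{16}$$
If $\operatorname{dist}(z,X)>2$, this holds because $\varphi*\mathbf b$ is bounded and $\nu(B_1(z))=\pi$.

Otherwise take $x\in X$ with $|x-z|\le2$, and let $\mathbf b'$ be the corresponding measure for $\Lambda_x$. It is periodic, and it has mean zero because hexagons are centrally symmetric. Its nonzero frequencies have modulus at least $4\pi/\sqrt3$, so $\varphi*\mathbf b'=0$. Where the claim applies, corresponding cells have symmetric difference $O(\tau)$. The same dyadic argument, applied to $\varphi*(\mathbf b-\mathbf b')$, gives (16).

**Step 3: defects lower the smoothed density.** Let $\psi_0$ be $\varphi^2*(1+|z|^2)^{-3}$, normalized to have integral one. Then $\psi_0\asymp(1+|z|)^{-6}$ and $|\nabla\psi_0|\le C\psi_0$. Its Fourier transform is nonnegative, is supported in $\overline{B_2}$, and is at least $1-C|\xi|^2$.

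Put $\psi=T^{-2}\psi_0(\cdot/T)$ with $T\ge4$, and let $g=\psi(\cdot-x)$ for a point $x\in X$. By the definitions of $\nu$ and $\mathbf b$,
$$1=\int g=\rho_*^{-1}\sum_yg(y)+\int g\,d\nu+\langle\mathbf b,\nabla g\rangle .$$
We have $\nabla g=\varphi*\nabla g$ and $|\nabla g(z)|\le CT^{-1}g(v)(1+|z-v|)^6$. So (16) gives
$$|\langle\mathbf b,\nabla g\rangle|\le CT^{-1}\int g\,d\nu.$$
Fix $T$ large. Since $\int g\,d\nu\ge\psi(0)\eta_x$, we obtain
$$\sum_{y\in X}\psi(x-y)\le\rho_*-c\,\eta_x.\tag{17}$$

**Step 4: conclusion.** The circular mean of $1-\cos\xi\cdot z$ is bounded below by a positive constant when $|\xi||z|\ge1$. Also $\hat K(0)\asymp\lambda^{-\sigma}/\sigma$. Hence, for $|\xi|\le1$,
$$\hat K(0)-\hat K(\xi)\ge\frac c\sigma\max\{\lambda,|\xi|^{-1}\}^{-\sigma}\ge c'\hat K(0)|\xi|.$$
Since $\hat\psi\ge\max\{0,1-C|\xi|^2\}$, there is a fixed $L\ge1$ such that
$$\hat K(\xi)\hat\varphi(L\xi)\le\hat K(0)\hat\psi(\xi)\qquad\text{for all }\xi.$$
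Integrating against $|\hat\mu_X|^2$ and using (17), we get
$$\sum_{x,y}(K*\varphi_L)(x-y)\le\hat K(0)\Big(\rho_*N-c\sum_x\eta_x\Big).$$
By Poisson summation, $\sum_{p\in\Lambda}(K*\varphi_L)(p)=\rho_*\hat K(0)$.

All moments of $\varphi_L$ of positive order vanish, and $|\nabla^nK|\le C_n(\lambda+|z|)^{-2-n}$. By Taylor's formula, $f=K-K*\varphi_L$ satisfies $|f|+|\nabla f|\le C(\lambda+|z|)^{-22}$. Applying (15) with $M=C\lambda^{-2}$, we conclude that
$$A(X)\le N\sum_{p\in\Lambda}K(p)-\Big(\frac{c}{\sigma\lambda^{\sigma}}-\frac C{\lambda^{2}}\Big)\sum_x\eta_x .$$

The bracket is positive when $\lambda\ge C_0\sigma$. Large pieces of $\Lambda$ then show that $e_\infty=\sum_{p\in\Lambda}K(p)$, and so $H(X)\ge c(\sigma,\lambda)\sum_x\eta_x$.

Apply this to large boxes in a ground state. It shows that almost surely all $\eta_x$ vanish. By Step 2 with $\tau=0$, the packing is empty or congruent to $\Lambda$. Conversely, a uniformly translated copy of $\Lambda$ is an ergodic ground state. ∎
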